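\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Sharp misclassification bounds for logistic regression\\ and support vector machines under log-concave designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
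\maketitle

\begin{abstract}
We determine the worst-case misclassification error of the classifiers defined by
\[
f^*\in\argmin_{f\in V}\ \E\,\phi\big(Yf(X)\big),
\]
where $\phi$ is a convex Lipschitz loss such as the logistic or hinge loss, $V$ is a space of affine functions, $X$ is log-concave and the label $Y$ is arbitrary. For a centered design and homogeneous halfspaces, the error is $O(\OPT\log(1/\OPT))$, where $\OPT$ is the error of the best halfspace. This matches the known lower bound for convex surrogates. The best previous bound valid for all isotropic log-concave designs was $\widetilde O(\sqrt{\OPT})$.

The same analysis yields three further results: 1) with an intercept and a minority class of mass $p$, the worst-case error has exact order $\min\{p,\,\OPT\log(1/\OPT)/p\}$; 2) for homogeneous halfspaces, the guarantee holds up to an additive $O(\epsilon)$ with $\widetilde O(d/\epsilon^{3/2})$ observations, even if the labels are corrupted after the sample is drawn; 3) the exponent $3/2$ is optimal for the logistic maximum likelihood estimator.
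\end{abstract}

\section{Introduction}

Linear classifiers are usually trained by minimizing a convex surrogate of the $0/1$ loss. Calibration theory \cite{Zhang,BJM} justifies this practice when the model approaches the minimizer of the surrogate risk over all measurable functions. A linear model seldom does. The natural benchmark is then $\OPT$, the smallest error of a linear classifier. For a general design, the surrogate minimizer can be almost always wrong even though $\OPT$ is small \cite{BLSS}.

Much of the literature therefore assumes a log-concave design and leaves the labels unrestricted. In this setting, the worst-case error of logistic regression has been known to lie between $\OPT\log(1/\OPT)$ and $\widetilde O(\sqrt{\OPT})$ \cite{DKTZ,FCG}. The gap has been closed under other assumptions on the design \cite{JAAKK}, but not for log-concave designs. We close it by showing that the lower bound is the correct order. Our results cover, among others,
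\begin{enumerate}
\item the \textbf{logistic loss} $\phi(u)=\log(1+e^{-u})$;
\item the \textbf{hinge loss} $\phi(u)=(1-u)_+$.
\end{enumerate}

Two general theorems are stated in Section~\ref{sec:results}, one for the population risk and one for the empirical risk. They apply to all approximate stationary points, and hence to penalized estimators and to the output of gradient methods. Their constants depend on neither the dimension nor the covariance of the design.

\paragraph{Mathematical background and notation.}
The pair $(X,Y)$ takes values in $\R^d\times\{-1,1\}$.

\begin{assumption}[Log-concave design]\label{ass:design}
The vector $X$ has a log-concave density on $\R^d$.
\end{assumption}

Let $\cA$ be the space of affine functions on $\R^d$, and let $V$ be a linear subspace of $\cA$. We identify $f\in\cA$ with the random variable $f(X)$ and put $\norm f=(\E f^2)^{1/2}$. If $X$ is isotropic (centered, with identity covariance), this is the Euclidean norm of the coefficients of $f$. With the convention $\sign 0=1$, the misclassification error and the surrogate risks are
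\[
R(f)=\bP(\sign f\ne Y),\qquad \cL(f)=\E\phi(Yf),\qquad \cL_n(f)=\frac1n\sum_{i=1}^n\phi\big(Y_if(X_i)\big).
\]

\begin{assumption}[Loss function]\label{ass:loss}
The function $\phi:\R\to[0,\infty)$ is convex, nonincreasing and $1$-Lipschitz. Let $-w$ denote its right derivative. There is $\kappa\ge1$ such that
\[
w(1/\kappa)\ge1/\kappa\qquad\text{and}\qquad w(u)\le\kappa e^{-u}\quad\text{for all }u\ge0 .
\]
\end{assumption}

Both losses above satisfy Assumption~\ref{ass:loss} with $\kappa=3$. The two assumptions are in force throughout. The letters $c,C$ denote positive constants that depend only on $\kappa$ and may vary between occurrences. The notation $\widetilde O$ hides logarithmic factors. We set
\[
\omega(x)=x\log(e/x)\quad(0<x\le1),\qquad \omega(0)=0,\qquad \omega(x)=1\quad(x>1).
\]
This function is concave and nondecreasing.

\paragraph{Proof of concept.}
The simplest case of our results settles the question raised above.

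\begin{theo}\label{thm:intro}
Let $X$ be centered, let $V$ be the space of linear functions, and put $\OPT=\min_{f\in V\setminus\{0\}}R(f)$. Whatever the conditional law of $Y$, every minimizer $f^*$ of $\cL$ over $V$ satisfies
\[
R(f^*)\le C\,\OPT\,\log(e/\OPT).
\]
\end{theo}

The order is optimal. Diakonikolas, Kontonis, Tzamos and Zarifis \cite{DKTZ} construct an isotropic log-concave design and labels for which minimizing a convex surrogate gives error $\Omega(\OPT\log(1/\OPT))$.

Let us compare Theorem~\ref{thm:intro} with the known upper bounds. Frei, Cao and Gu \cite{FCG} proved the bound $\widetilde O(\sqrt{\OPT})$ under tail and anti-concentration conditions, which hold for all isotropic log-concave designs. The closest work is that of Ji, Ahn, Awasthi, Kale and Karp \cite{JAAKK}. They showed that the square root is unavoidable under those conditions, using a design that is not log-concave. They also obtained
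\[
R(f^*)=O\big((1+C_{\rm rad})\,\OPT\log(1/\OPT)\big)
\]
when all two-dimensional marginal densities are Lipschitz in the angular variable, where $C_{\rm rad}$ is an integral of the Lipschitz constants. This condition fails for basic log-concave laws, such as the uniform law on a cube or a product of centered exponential laws. To dispense with it, they add a second optimization phase. Theorem~\ref{thm:intro} shows that for log-concave designs neither the condition nor the second phase is needed.

More elaborate algorithms reach error $O(\OPT)+\epsilon$. They use localization \cite{ABL} or a nonconvex loss \cite{DKTZ}, and Zheng \cite{Zheng} recently extended the constant-factor guarantee to affine halfspaces. We do not improve on their approximation factor. Our subject is the exact performance of a single convex minimization.

Section~\ref{sec:results} contains the general theorems. Section~\ref{sec:intercept} applies them to models with an intercept, and Section~\ref{sec:mle} to the sample complexity of logistic regression. Each application comes with a lower bound. The proofs follow the discussion in Section~\ref{sec:discussion}.

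\section{Theoretical results}\label{sec:results}

\subsection{The strategy}

We compare a fitted function $f$ with a reference halfspace in three steps.
\begin{enumerate}
\item Because $\phi$ is Lipschitz, changing a fraction $\eta$ of the labels changes the derivative of the risk by at most $C\omega(\eta)$. So $f$ is almost stationary for the noiseless problem.
\item The noiseless derivative is the difference of two terms. One comes from the region where the two classifiers disagree, and in a suitable direction it dominates the mass of this region. The other measures the asymmetry of the design across the boundary $\{f=0\}$.
\item Under log-concavity, the asymmetry is \emph{quadratic} in the width of the margin. This width is of order at most $\sqrt{\omega(\eta)}$ for balanced classes.
\end{enumerate}
Handling arbitrary outputs through the Lipschitz property, with curvature supplied by the design, is a known technique for bounding excess surrogate risks; see for instance \cite{ACL}. A decomposition like that of step 2 appears, for differences of risks, in \cite{JAAKK}. The main new ingredient is step 3. It uses no smoothness of the density. It rests on an inequality for log-concave measures on the line (Lemma~\ref{lem:symmetry}) and on writing an affine function as a difference of two positive log-concave functions.

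\subsection{The stationarity parameter $\lambda$}

For a convex function $F$, write $F'(f;g)=\lim_{t\downarrow0}\,(F(f+tg)-F(f))/t$.

\begin{definition}
Let $\lambda\ge0$. A point $f\in V$ is \textbf{$\lambda$-stationary} for $F$ on $V$ if $F'(f;g)\ge-\lambda\norm g$ for all $g\in V$.
\end{definition}

Minimizers of $F$ are $0$-stationary, and minimizers of $F+\lambda\norm\cdot$ are $\lambda$-stationary. For an isotropic design, any point at which $F$ has a subgradient of Euclidean norm at most $\lambda$ is $\lambda$-stationary.

\subsection{The balance parameter $p$}

Fix a nonconstant $H\in V$. Put $h=\sign H$ and
\[
p=\min\{\bP(h=1),\bP(h=-1)\},\qquad \Delta(f)=\bP(\sign f\ne h).
\]
We always assume $p>0$. If $X$ is centered and $H$ is linear, then $p\ge1/e$ by Gr\"unbaum's inequality for log-concave laws \cite[Lemma~5.12]{LV}.

\subsection{Theorem in the population setting}

\begin{theo}\label{thm:pop}
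Suppose that $\bP(Y\ne h)\le\eta\le1$, and put $\delta=\lambda+\omega(\eta)$. Every $\lambda$-stationary point $f$ of $\cL$ on $V$ satisfies
\[
R(f)\le C\min\Big\{\frac\delta p,\ \sqrt\delta\Big\}.
\]
If $V$ contains the constants, then also $R(f)\le C(p+\eta+\lambda)$.
\end{theo}

Theorem~\ref{thm:intro} is the case where $\lambda=0$ and $H$ is an optimal linear function.

\begin{rmk}[Lighter tails]
The proof uses $\omega(\eta)$ only as a bound, up to a constant, on $\E[|g|\one_N]$ for $\norm g\le1$ and $\bP(N)\le\eta$. For a log-concave design that is also subgaussian, it can be replaced by $\eta\sqrt{\log(e/\eta)}$ times the subgaussian constant. This matches the lower bound of \cite{DKTZ} for the Gaussian design.
\end{rmk}

\subsection{Theorem in the empirical setting}

Now let $X_1,\dots,X_n$ be independent copies of $X$. The labels may depend on the whole sample in any way.

\begin{theo}\label{thm:emp}
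Let $\zeta\in(0,1)$ and $\Lambda=\log(en/\zeta)$. With probability at least $1-\zeta$, the following holds for all $\lambda\ge0$, all $\eta\in[0,1]$ and all labels such that $Y_i\ne h(X_i)$ for at most $\eta n$ indices. Every $\lambda$-stationary point $\hat f$ of $\cL_n$ on $V$ satisfies
\[
\Delta(\hat f)\le\frac Cp\left[\lambda+\omega(\eta)+\Lambda^2\left((\lambda+\eta)^{1/4}\sqrt{\frac dn}+\frac dn\right)\right].
\]
\end{theo}

No constraint on $\norm{\hat f}$ is imposed. When the data are separable, the logistic risk has no minimizer, but the theorem still applies with any $\lambda>0$.

\section{Application to classification with an intercept}\label{sec:intercept}

Take $V=\cA$, so that $p$ may be small. For $0<\eta\le p\le1/2$, let $\mathcal W(\eta,p)$ be the supremum of $R(f^*)$ over all dimensions, all laws of $(X,Y)$ and all minimizers $f^*$ of $\cL$ over $\cA$, subject to two conditions: $X$ is log-concave, and some halfspace with balance parameter $p$ has error at most $\eta$.

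\begin{theo}\label{thm:intercept}
For every loss satisfying Assumption~\ref{ass:loss} and all $0<\eta\le p\le1/2$,
\[
c\,\min\Big\{p,\ \frac{\eta\log(e/\eta)}p\Big\}\le\mathcal W(\eta,p)\le C\,\min\Big\{p,\ \frac{\eta\log(e/\eta)}p\Big\}.
\]
The lower bound is attained in dimension one.
\end{theo}

The upper bound is contained in Theorem~\ref{thm:pop}. For balanced classes, the intercept costs only a constant factor. For $p\le\sqrt{\omega(\eta)}$, on the other hand, the worst-case error has the same order as the error of a constant prediction. Maximizing over $p$ gives the order $\sqrt{\eta\log(1/\eta)}$. Thus a square-root loss does occur under log-concavity, but only through class imbalance.

\section{Application to the sample complexity of logistic regression}\label{sec:mle}

In this section $X$ is centered, $V$ is the space of linear functions, and the pairs $(X_i,Y_i)$ are independent copies of $(X,Y)$.

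\subsection{Upper bound}

By Bernstein's inequality, with probability at least $1-\zeta$ an optimal halfspace contradicts a fraction at most $2\OPT+C\Lambda/n$ of the labels. By Young's inequality,
\[
\Lambda^2x^{1/4}\sqrt{d/n}\le x+\Lambda^{8/3}(d/n)^{2/3}\qquad(x\ge0).
\]
Since $\omega$ is subadditive and $p\ge1/e$, Theorem~\ref{thm:emp} gives the following.

\begin{corollary}\label{cor:sample}
Let $\epsilon\in(0,1)$ and $n\ge d\,\epsilon^{-3/2}\log^4(en/\zeta)$. With probability at least $1-2\zeta$, every $\epsilon$-stationary point $\hat f$ of $\cL_n$ on $V$ satisfies
\[
R(\hat f)\le C\big(\OPT\log(e/\OPT)+\epsilon\big).
\]
\end{corollary}

Table~\ref{tab:compare} compares this with earlier guarantees for convex surrogates.

\begin{table}[h]
\centering
\small
\begin{tabular}{l|lll}
Procedure & Design & Error, up to $+\epsilon$ & Sample size\\ \hline
Logistic loss \cite{FCG} & log-concave & $\widetilde O(\sqrt{\OPT})$ & ${\rm poly}(d,1/\epsilon)$\\
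Logistic loss \cite{JAAKK} & radially Lipschitz & $O((1+C_{\rm rad})\,\omega(\OPT))$ & $\widetilde O(d/\epsilon^4)$\\
Two phases \cite{JAAKK} & log-concave & $O(\omega(\OPT))$ & $\widetilde O(d/\epsilon^2)$\\
Corollary~\ref{cor:sample} & log-concave & $O(\omega(\OPT))$ & $\widetilde O(d/\epsilon^{3/2})$
\end{tabular}
\caption{Guarantees for homogeneous halfspaces under isotropic designs.}
\label{tab:compare}
\end{table}

\subsection{Lower bound}

The term $\eta^{1/4}\sqrt{d/n}$ in Theorem~\ref{thm:emp} is necessary, even for a Gaussian design and random label flips.

\begin{theo}\label{thm:mle}
Let $d\ge2$ and $X\sim\mathcal N(0,I_d)$. Let $Y$ be the sign of the first coordinate of $X$, flipped independently with probability $\eta$, where $0<\eta\le c$. If $n\ge Cd\,\eta^{-1}\log(e/\eta)$, then with probability at least $1/2$ the empirical logistic risk has a unique minimizer $\hat f$ over $V$, and
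\[
R(\hat f)-\OPT\ge c\,\eta^{1/4}\sqrt{d/n}.
\]
\end{theo}

Here $\OPT=\eta$. Let $n/d$ be large and take $\eta=(d/n)^{2/3}/\log^2(n/d)$. The lower bound is then of order $(d/n)^{2/3}/\sqrt{\log(n/d)}$, which is much larger than $\omega(\eta)$. So the exponent $3/2$ in Corollary~\ref{cor:sample} cannot be lowered.

The fourth root has a simple interpretation. Kuchelmeister and van de Geer \cite{KvdG} obtain the rate $\sqrt{\sigma d\log(n)/n}$ for the direction in a Gaussian probit model with noise level $\sigma$. Flipping a fraction $\eta$ of the labels makes the logistic fit behave as if $\sigma$ were $\sqrt\eta$. Finite-sample bounds for the misspecified estimator are also given in \cite{CLM}. They compare it with the minimizer of the logistic risk, and not with the best classifier.

\section{Discussion}\label{sec:discussion}

Under log-concavity, the worst-case population error of logistic regression and of the linear support vector machine is now known up to constants, both for homogeneous halfspaces under a centered design and for affine halfspaces. The finite-sample picture is less precise. We have not optimized the logarithmic factors in Theorem~\ref{thm:emp}, and we do not claim that the factor $1/p$ is necessary in front of its sampling terms. Losses that are not Lipschitz, or whose derivative decays only polynomially, are not covered.

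\section{Proof of Theorem~\ref{thm:pop} and Theorem~\ref{thm:emp}}

\subsection{A more general statement}

Let $\mu$ be the measure defined by $\mu((u,\infty))=w(u)$. Its total mass is at most one. With $a_-=\max(-a,0)$,
\begin{equation}\label{eq:dir}
\phi'(u;a)=-a\,w(u)+a_-\,\mu(\{u\}),\qquad |\phi'(u;a)|\le|a|.
\end{equation}
For $f,g\in\cA$, define
\[
S_f(g)=\E[h\,w(hf)\,g],\qquad m(f)=\E\,w(hf),\qquad M_f=\{hf\le1/\kappa\}.
\]
The event $M_f$ contains both $D=\{\sign f\ne h\}$ and $\{|f|\le1/\kappa\}$. Moreover $\bP(M_f)\le\kappa\,m(f)$.

Off $D$ we have $h\,w(hf)=\sign(f)\,w(|f|)$. On $D$ we have $h\,w(hf)=-\sign(f)\,w(-|f|)$. Therefore
\begin{equation}\label{eq:split}
S_f(g)=A_f(g)-\E\big[\one_D\,W\sign(f)\,g\big],
\end{equation}
where
\[
A_f(g)=\E\big[\sign(f)\,w(|f|)\,g\big],\qquad W=w(f)+w(-f)\in[1/\kappa,2].
\]
Both theorems follow from the next statement, which involves neither labels nor a sample.

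\begin{proposition}\label{prop:core}
Let $f\in\cA$ and $\delta\ge0$ satisfy $S_f(H)\le\delta\norm H$. Then
\begin{equation}\label{eq:rough}
\Delta(f)\le\bP(M_f)\le C\sqrt\delta .
\end{equation}
Suppose in addition that either $f$ is constant, or $S_f(g)\le\delta\norm g$ for all $g\in{\rm span}(f,H)$. Then $\Delta(f)\le C\delta/p$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a rough bound.}
By Lemma~\ref{lem:smallball},
\[
S_f(H)=\E[w(hf)|H|]\ge c\norm H\,m(f)^2 .
\]
This proves \eqref{eq:rough}. Let $c_0>0$ be a small constant, to be chosen in terms of $\kappa$. If $\delta\ge c_0p^2$, then $\sqrt\delta\le\delta/(p\sqrt{c_0})$ and we are done. So assume $\delta<c_0p^2$. For $c_0$ small we then have $\Delta(f)\le p/2$. Hence $\{f\ge0\}$ and $\{f<0\}$ both have probability at least $p/2$, and $f$ is not constant.

\medskip\noindent\textbf{Step 2: centering on a cap.}
The hypotheses are unchanged if $(f,H)$ is replaced by $(-f,-H)$, so we may assume $\E f\le0$. If $\E f=0$, put $K=\R^d$. Otherwise, the continuous function $s\mapsto\E[f\one_{\{f>-s\}}]$ is positive at $0$ and tends to $\E f<0$. We choose $s>0$ at which it vanishes and put $K=\{f>-s\}$. In both cases
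\[
q:=\bP(K)\ge p/2,
\]
the conditional law $Q=\bP(\cdot\mid K)$ is log-concave, and $f$ is centered under $Q$.

Choose $\tau>0$ such that $T=\tau f$ has variance one under $Q$. Linear regression under $Q$ gives
\[
H=\beta T+\alpha+\alpha'Z,
\]
where $(T,Z)$ is isotropic and log-concave under $Q$. (If $H$ is an affine function of $T$, take $\alpha'=0$ and let $Z$ be an independent standard Gaussian variable.) By \eqref{eq:density}, with $r=1/20$, the density $\rho$ of $(T,Z)$ under $Q$ satisfies
\begin{equation}\label{eq:rho}
\rho\ge c\ \text{ on }[-r,r]^2,\qquad \rho(t,z)\le Ce^{-c|z|}\ \text{ on }\R^2 .
\end{equation}
The first bound implies $\{T>-r\}\subset K$. It also gives $Q(|f|\le1/\kappa)\ge c\min(\tau,1)$. On the other hand, by \eqref{eq:rough},
\begin{equation}\label{eq:QM}
Q(M_f)\le C\sqrt\delta/q\le C\sqrt{c_0}.
\end{equation}
For $c_0$ small it follows that
\begin{equation}\label{eq:tau}
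\tau\le C\sqrt\delta/q\le C\sqrt{c_0}.
\end{equation}

\medskip\noindent\textbf{Step 3: the test direction.}
If $\alpha=\alpha'=0$, then $\Delta(f)\in\{0,1\}$, and hence $\Delta(f)=0$. Otherwise, let
\[
g=\frac{\beta T-H}{\sqrt{\alpha^2+\alpha'^2}}=-\frac{\alpha+\alpha'Z}{\sqrt{\alpha^2+\alpha'^2}}\ \in\ {\rm span}(f,H).
\]
As a function of $z$, it satisfies $|g(z)|\le1+|z|$ and $\int_{-r}^rg(z)^2dz\ge2r^3/3$. By \eqref{eq:rho}, $\bP(|g|\le2)\ge cq$. Lemma~\ref{lem:smallball} therefore gives
\begin{equation}\label{eq:gnorm}
\norm g\le C/q .
\end{equation}

If $\beta\le0$, then $D\supset\{Tg>0\}$. This event has $Q$-probability at least $c$ by \eqref{eq:rho}, which contradicts \eqref{eq:QM}. So $\beta>0$, and $H=\beta(T-\theta g)$ for some $\theta>0$. Up to a null set,
\[
D=\{0<T<\theta g\}\cup\{\theta g<T<0\}.
\]
In particular, $\sign(f)\,g=|g|$ and $|T|\le\theta|g|$ on $D$. Since $|g|\le2$ on $[-r,r]$, the lower bound in \eqref{eq:rho} gives
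\[
Q(D)\ge c\int_{-r}^r\min(\theta|g|,r)\,dz\ge c\min(\theta,1).
\]
By \eqref{eq:QM}, this forces $\theta\le1$. Using both bounds in \eqref{eq:rho},
\[
\E_Q[|g|\one_D]\ge c\int_{-r}^r|g|\min(\theta|g|,r)\,dz\ge c\theta,
\qquad
Q(D)\le C\theta\int_\R|g|e^{-c|z|}dz\le C\theta .
\]
Thus $\bP(D\cap K)\le C\,\E[|g|\one_D]$. On $D\setminus K$ we have $|T|\ge r$, so $|g|\ge r/\theta\ge r$. Adding the two contributions, and then using \eqref{eq:split} and \eqref{eq:gnorm},
\begin{equation}\label{eq:curv}
\Delta(f)\le C\,\E[|g|\one_D]\le C\big(A_f(g)+S_f(-g)\big)\le C\big(|A_f(g)|+\delta/q\big).
\end{equation}

\medskip\noindent\textbf{Step 4: the asymmetry term.}
Let $\psi(u)=\log(1+e^u)$. Then $u=\psi(u)-\psi(-u)$. The function $\psi$ is positive and log-concave, because $\psi\psi''\le(\psi')^2$ reduces to $\log(1+e^u)\le e^u$.

Let $\nu_\pm$ be the image under $f$ of the finite measure $\psi(\pm g)\,d\bP$. By Pr\'ekopa's theorem, $\nu_\pm$ has a log-concave density $\varrho_\pm$ on $\R$. Moreover,
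\[
A_f(g)=\int\sign(u)\,w(|u|)\,\nu_+(du)-\int\sign(u)\,w(|u|)\,\nu_-(du).
\]
On the square $[-r,r]^2$ we have $\psi(\pm g)\ge\psi(-2)$. So by \eqref{eq:rho}, each of $\nu_\pm$ gives mass at least $cq$ to each of the two half-lines. For $0<t<r/\tau$, the slab $\{|f|<t\}$ lies in $K$. Since $\psi(\pm g(z))\le2+|z|$,
\[
\nu_\pm((-t,t))\le q\int_{-\tau t}^{\tau t}\int_\R(2+|z|)\,\rho(u,z)\,dz\,du\le Cq\tau t .
\]
Hence $\varrho_\pm(0)\le Cq\tau$. By \eqref{eq:tau}, Lemma~\ref{lem:symmetry} applies to both measures when $c_0$ is small. It yields
\[
|A_f(g)|\le C\,\frac{(q\tau)^2}q\le C\,\frac\delta q .
\]
Together with \eqref{eq:curv} and $q\ge p/2$, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pop}}

Let $N=\{Y\ne h\}$ and $\cL_0(f)=\E\phi(hf)$. By dominated convergence, directional derivatives can be taken under the expectation. By \eqref{eq:dir} and Lemma~\ref{lem:smallball}, for every $g\in V$,
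\[
-\cL_0'(f;g)\le-\cL'(f;g)+2\E[|g|\one_N]\le C\delta\norm g .
\]
Also by \eqref{eq:dir},
\[
S_f(g)=-\cL_0'(f;g)+\E\big[(hg)_-\,\mu(\{hf\})\big].
\]
The last term vanishes for $g=H$. It vanishes for every $g$ when $f$ is not constant, since $f$ then has a density and $\mu$ has countably many atoms. Proposition~\ref{prop:core} gives $\Delta(f)\le C\min(\delta/p,\sqrt\delta)$. The first claim follows from $R(f)\le\eta+\Delta(f)$.

Now suppose that $V$ contains the constants, and that $\bP(h=1)=p$; the other case is symmetric. Stationarity in the direction $g=-1$ gives
\[
-\lambda\le\bP(Y=1)-\E\big[w(-f)\one_{\{Y=-1\}}\big]\le\bP(Y=1)-\kappa^{-1}\bP(Y=-1,\,f\ge0).
\]
Since $\bP(Y=1)\le p+\eta$, we obtain $R(f)\le(1+\kappa)(p+\eta)+\kappa\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:emp}}

Put $\gamma=d\Lambda/n$. We may assume $\gamma\le1$, as the bound is otherwise trivial. Write $P$ for the law of $X$ and $P_n$ for the empirical measure of the $X_i$. We first construct a favorable event and then argue deterministically.

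\paragraph{The event.}
Let $\mathcal C$ be the class of unions of two sets, each of which is an intersection of at most three halfspaces (open, closed or degenerate). With probability at least $1-\zeta$,
\begin{align}
|P_n(B)-P(B)|&\le C\big(\sqrt{\gamma P(B)}+\gamma\big)&&\text{for all }B\in\mathcal C,\label{eq:vc}\\
\frac1n\sum_{i\in I}|g(X_i)|&\le C\big(\omega(|I|/n)+\gamma\big)\norm g&&\text{for all }g\in\cA,\ I\subset\{1,\dots,n\},\label{eq:subset}\\
\max_{i\le n}|H(X_i)|&\le C\Lambda\norm H .\label{eq:max}
\end{align}
Indeed, $\mathcal C$ cuts out at most $(2n+1)^{6(d+1)}$ subsets of any $2n$ points. So \eqref{eq:vc} is the Vapnik--Chervonenkis relative deviation inequality \cite[Theorem~5.1]{BBL}. The bound \eqref{eq:max} follows from Lemma~\ref{lem:smallball} and a union bound.

For \eqref{eq:subset}, fix $g$ with $\norm g=1$ and $I$ with $|I|=k\ge1$. Lemma~\ref{lem:smallball} gives $\E e^{c|g|}\le e$. Hence $c\sum_{i\in I}|g(X_i)|\le k+u$ with probability at least $1-e^{-u}$. Take
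\[
u=k\log(en/k)+(d+1)\log5+\log(3n/\zeta),
\]
and apply a union bound over $k$, over $I$, and over a $1/2$-net of the unit sphere of $\cA$ with at most $5^{d+1}$ points. The left side of \eqref{eq:subset} is a seminorm in $g$, so its supremum on the sphere is at most twice its maximum on the net.

We work on this event from now on. Since $\omega(k/n)\le k\Lambda/n$, inequality \eqref{eq:subset} implies
\begin{equation}\label{eq:few}
P_n[|g|\one_B]\le C\Lambda\big(P_n(B)+\gamma\big)\norm g\qquad\text{for every }g\in\cA\text{ and every set }B .
\end{equation}

\paragraph{Deviations of the derivative.}
We claim that for all $f,g\in\cA$,
\begin{equation}\label{eq:dev}
\big|(P_n-P)[h\,w(hf)\,g]\big|\le C\Lambda\big(\sqrt{\gamma\,m(f)}+\gamma\big)\norm g .
\end{equation}
Let $\norm g=1$, and choose $L=C\Lambda$ so that $P(|g|>L)\le1/n$. By \eqref{eq:vc}, $P_n(|g|>L)\le C\gamma$. By \eqref{eq:few} and Lemma~\ref{lem:smallball}, replacing $hg$ by its truncation $G$ to $[-L,L]$ costs at most $C\Lambda\gamma$. Next,
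\[
w(hf)\,G=\int_\R\int_0^L\big(\one_{\{hf<t,\,hg>s\}}-\one_{\{hf<t,\,hg<-s\}}\big)\,ds\,\mu(dt).
\]
These sets belong to $\mathcal C$, and $\int P(hf<t)\,\mu(dt)=m(f)$. Integrating \eqref{eq:vc} and applying the Cauchy--Schwarz inequality proves \eqref{eq:dev}. Integrating \eqref{eq:vc} over the sets $\{hf<t\}$ also gives
\begin{equation}\label{eq:mlow}
P_n\,w(hf)\ge m(f)/2-C\gamma .
\end{equation}

\paragraph{Conclusion.}
Let $\hat f$ be $\lambda$-stationary, put $m=m(\hat f)$, and let $I$ be the set of corrupted indices. By \eqref{eq:dir}, for every $g\in V$,
\begin{equation}\label{eq:empscore}
P_n[h\,w(h\hat f)\,g]\le\lambda\norm g+\frac2n\sum_{i\in I}|g(X_i)|+P_n\big[(hg)_-\,\mu(\{h\hat f\})\big].
\end{equation}
For $g=H$, the last term vanishes, and by \eqref{eq:max} the right side is at most $(\lambda+C\eta\Lambda)\norm H$. By \eqref{eq:vc}, \eqref{eq:mlow} and Lemma~\ref{lem:smallball}, the left side is at least
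\[
t\norm H\Big(P_n\,w(h\hat f)-P_n\big(|H|\le t\norm H\big)\Big)\ge t\norm H\,(m/2-Ct-C\gamma)
\]
for every $t>0$. Taking $t$ to be a small multiple of $m$ gives
\begin{equation}\label{eq:mhat}
m\le C\big(\sqrt{\lambda+\eta\Lambda}+\gamma\big).
\end{equation}

If $\hat f$ is not constant, each set $\{h\hat f=t\}$ belongs to $\mathcal C$ and is $P$-null. By \eqref{eq:vc} and \eqref{eq:few}, the last term in \eqref{eq:empscore} is then at most
\[
\int P_n\big[|g|\one_{\{h\hat f=t\}}\big]\,\mu(dt)\le C\Lambda\gamma\norm g .
\]
Combining \eqref{eq:subset}, \eqref{eq:dev} and \eqref{eq:empscore}, we see that $\hat f$ satisfies both hypotheses of Proposition~\ref{prop:core} with
\[
\delta=C\big(\lambda+\omega(\eta)+\Lambda\sqrt{\gamma m}+\Lambda\gamma\big).
\]
By \eqref{eq:mhat},
\[
\Lambda\sqrt{\gamma m}+\Lambda\gamma\le C\Lambda^2\big((\lambda+\eta)^{1/4}\sqrt{d/n}+d/n\big).
\]
The theorem follows. \qed

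\section{Proof of Theorem~\ref{thm:intercept}}

Only the lower bound remains. Let $c_1\in(0,1)$ be a small constant; the constants $c,C$ below do not depend on it. Choose $\eta_0\in(0,\eta]$ such that
\[
\delta:=\omega(\eta_0)=c_1\min\{\omega(\eta),\,p^2\}.
\]
In particular $\eta_0\le c_1$. It suffices to construct an example with noise level $\eta_0$ and error at least $c\delta/p$.

\paragraph{The example.}
Put $a=4p\in(0,2]$ and $x_0=a\log(4/(1+a))$, so that $x_0>a/4$. Let $X$ have the density
\[
\rho(x)=\tfrac14\,e^{x/a}\quad(x\le x_0),\qquad \rho(x)=\tfrac1{1+a}\,e^{-(x-x_0)}\quad(x>x_0).
\]
It is continuous and log-concave, and $\bP(X<0)=p$. It is at most $1$ everywhere and at least $1/6$ on $[-a/4,a/4]$.

Take $H(x)=x$. Let $N=\{X>x_1\}$, where $x_1$ is chosen so that $\bP(N)=\eta_0$. For $c_1$ small we have $x_1>x_0$ and $x_1\ge\frac12\log(e/\eta_0)$. Set $Y=-1$ on $N$ and $Y=h$ elsewhere. Every nonzero affine $f$ has $\bP(Yf<0)>0$, so $\cL$ is coercive. Let $f$ be any minimizer, and write $\Delta=\Delta(f)$.

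\paragraph{Location of the minimizer.}
As in the proof of Theorem~\ref{thm:pop}, inequality \eqref{eq:rough} gives $\bP(M_f)\le C\sqrt{c_1}\,p$. A constant or decreasing function disagrees with $h$ on a whole half-line, so it has $\Delta\ge p$. Hence $f(x)=(x-b)/\tau$ with $\tau>0$. The set $D$ is the interval between $0$ and $b$, and $M_f$ contains $[b-\tau/\kappa,\,b+\tau/\kappa]$. For $c_1$ small, the lower bound on $\rho$ therefore gives
\begin{equation}\label{eq:loc}
|b|\le6\Delta\le a/8,\qquad \tau\le C\sqrt{c_1}\,a .
\end{equation}
Since $f$ is not constant, the first-order condition is $\E[Yw(Yf)g]=0$ for all $g\in\cA$. Equivalently,
\begin{equation}\label{eq:foc}
S_f(g)=\E[\one_NWg],\qquad W=w(f)+w(-f)\in[1/\kappa,2].
\end{equation}

\paragraph{The equation for the slope.}
Taking $g=H$ in \eqref{eq:foc} gives $S_f(H)\ge\eta_0x_1/\kappa\ge c\delta$. On the other hand, $w(hf)\le1$ on $D$ and $w(hf)\le\kappa e^{-|x-b|/\tau}$ off $D$. So
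\[
S_f(H)\le b^2+2\kappa\tau(\tau+|b|),
\]
and therefore
\begin{equation}\label{eq:slope}
\delta\le C(\tau^2+b^2).
\end{equation}

\paragraph{The equation for the intercept.}
Taking $g=1$ in \eqref{eq:foc} and \eqref{eq:split} gives $A_f(1)\le2\eta_0+2\Delta$. For $0\le t\le a/8$,
\[
\rho(b+t)-\rho(b-t)=\tfrac12\,e^{b/a}\sinh(t/a)\ge t/(3a).
\]
By \eqref{eq:loc}, for $c_1$ small,
\[
A_f(1)=\int_0^\infty w(t/\tau)\big(\rho(b+t)-\rho(b-t)\big)\,dt
\ge\frac{\tau^2}{6\kappa^3a}-\kappa\tau e^{-a/(8\tau)}\ge c\,\frac{\tau^2}a .
\]
Thus $\tau^2/a\le C(\eta_0+\Delta)$. Also $b^2/a\le|b|\le6\Delta$. Substituting in \eqref{eq:slope} gives $\delta/p\le C(\eta_0+\Delta)$, so
\[
R(f)\ge\Delta-\eta_0\ge c\,\delta/p-2\eta_0 .
\]
Finally, $\delta/p\ge2\eta_0\log(1/c_1)$. For $c_1$ small, the last term is absorbed, and $R(f)\ge c\delta/(2p)$. \qed

\section{Proof of Theorem~\ref{thm:mle}}

In this section $\phi$ is the logistic loss, so $w(u)=1/(1+e^u)$, $\phi(-u)=\phi(u)+u$ and $\phi''(u)\le e^{-|u|}$. Write $X_i=(U_i,Z_i)\in\R\times\R^{d-1}$. Write $\cL_n(\beta,v)$ for the empirical risk of $\beta U+\langle v,Z\rangle$, and $N$ for the event that the label is flipped. Now $P_n$ is the empirical measure of the pairs $(X_i,Y_i)$. The $Z_i$ are independent of the family $(U_i,Y_i)_{i\le n}$.

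\paragraph{Existence.}
Every nonzero linear $f$ has $\bP(Yf<0)\ge\eta$. These events form a class of VC dimension $O(d)$. By the $\epsilon$-net theorem \cite{BEHW} and the assumption on $n$, each of them contains a sample point, with probability at least $0.9$. In that case $\cL_n$ is coercive and strictly convex. Let $(\hat\beta,\hat v)$ be its minimizer.

\paragraph{The one-dimensional fit.}
We have
\[
\partial_\beta\cL_n(\beta,0)=P_n[\one_N|U|]-P_n\big[w(\beta|U|)\,|U|\big].
\]
The variable $\one_N|U|$ has mean $\eta\sqrt{2/\pi}$ and second moment $\eta$. For $\beta\ge1$, the variable $w(\beta|U|)|U|$ has mean of order $\beta^{-2}$ and second moment at most $C\beta^{-3}$.

Put $\beta_\pm=K^{\pm1}\eta^{-1/2}$ for a large absolute constant $K$. Since $\eta$ is small and $n\eta$ is large, Chebyshev's inequality shows that the derivative is negative at $\beta_-$ and positive at $\beta_+$, with probability at least $0.95$. Then $\cL_n(\cdot,0)$ has a minimizer $\beta_0\in[\beta_-,\beta_+]$, which depends only on $(U_i,Y_i)_{i\le n}$. By the inequalities of Chebyshev and Markov, with probability at least $0.95$ we also have
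\begin{gather}
P_n[w(\beta_+|U|)^2]\ge c\sqrt\eta,\qquad P_n[e^{-\beta_-|U|}]\le C\sqrt\eta,\label{eq:e1}\\
P_n[\one_N|U|]\ge\eta/2,\qquad\cL_n(\eta^{-1/2},0)\le C\sqrt\eta,\qquad\big|P_n[\one_NhZ]\big|\le C\sqrt{\eta d/n}\le C\eta .\label{eq:e2}
\end{gather}

\paragraph{The other coordinates are large.}
Condition on $(U_i,Y_i)_{i\le n}$, assuming that $\beta_0\in[\beta_-,\beta_+]$ and that \eqref{eq:e1} holds. Put
\[
w_i=w(Y_i\beta_0U_i),\qquad\sigma^2=\sum_iw_i^2,\qquad a_i=Y_iw_i/\sigma,\qquad\Gamma=\sum_ia_iZ_i .
\]
Since $w_i\ge w(\beta_+|U_i|)$, we have $\sigma^2\ge cn\sqrt\eta$. The vector $\Gamma$ is standard Gaussian in $\R^{d-1}$, so $c\sqrt d\le|\Gamma|\le C\sqrt d$ with probability at least $0.9$. Let $e=\Gamma/|\Gamma|$. On this event,
\[
\nabla\cL_n(\beta_0,0)=(0,-Ge),\qquad G=\sigma|\Gamma|/n\ge c\,\eta^{1/4}\sqrt{d/n}.
\]

Given $\Gamma$, the variable $\xi_i=\langle e,Z_i\rangle$ is Gaussian with mean $a_i|\Gamma|$ and variance $1-a_i^2$. Moreover $|a_i||\Gamma|\le C\sqrt d/\sigma\le1$. By \eqref{eq:e1} and Markov's inequality, with conditional probability at least $0.9$,
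\[
\frac1n\sum_ie^{-\beta_-|U_i|}\,\xi_i^2\,e^{|\xi_i|}\le C\sqrt\eta .
\]
Taylor's formula then gives, for $0\le t\le1$,
\[
\cL_n(\beta_0,te)\le\cL_n(\beta_0,0)-tG+Ct^2\sqrt\eta .
\]
Choose $t=c\,\eta^{-1/4}\sqrt{d/n}$, with $c$ so small that the last term is at most $tG/2$. By convexity and the minimality of $(\hat\beta,\hat v)$,
\[
\cL_n(\beta_0,0)-G|\hat v|\le\cL_n(\hat\beta,\hat v)\le\cL_n(\beta_0,0)-tG/2 .
\]
Hence $|\hat v|\ge c\,\eta^{-1/4}\sqrt{d/n}$.

\paragraph{The angle.}
Let $\vartheta$ be the angle between $(\hat\beta,\hat v)$ and the first basis vector. If $\hat\beta\le0$, then $\vartheta\ge\pi/2$. Otherwise, $\phi(u)\ge\max(-u,0)$ and \eqref{eq:e2} give
\[
C\sqrt\eta\ge\cL_n(\hat\beta,\hat v)\ge P_n[\one_Nh\hat f]\ge\eta\hat\beta/2-C\eta|\hat v| .
\]
So $\hat\beta\le C(\eta^{-1/2}+|\hat v|)$. In both cases,
\[
\vartheta\ge c\min\big(1,\sqrt\eta\,|\hat v|\big)\ge c\,\eta^{1/4}\sqrt{d/n}.
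\]
The events used above hold simultaneously with probability at least $1/2$. To conclude, note that $R(\hat f)=\eta+(1-2\eta)\vartheta/\pi$. \qed

\appendix
\section{Technical lemmas}

We use Pr\'ekopa's theorem \cite{Prekopa}: marginals of log-concave functions are log-concave. In particular, a log-concave density on $\R$ has log-concave distribution and tail functions.

We also use the following fact. An isotropic log-concave density $\rho$ on $\R^k$, $k\in\{1,2\}$, satisfies
\begin{equation}\label{eq:density}
\rho(x)\ge c\quad\text{for }|x|\le1/9,\qquad\rho(x)\le Ce^{-c|x|}\quad\text{for all }x .
\end{equation}
The lower bound and the bound $\rho\le C$ are in \cite[Theorem~5.14]{LV}. For the decay, suppose that $\rho(x)\ge\rho(0)/e$. Then $\rho\ge c$ on the convex hull of $x$ and the ball of radius $1/9$, a set of volume at least $c|x|$. So $|x|\le C$, and log-concavity along rays gives the exponential bound.

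\begin{lemma}\label{lem:smallball}
For every nonzero $g\in\cA$ and every $t>0$,
\[
\bP(|g|\le t\norm g)\le Ct,\qquad\bP(|g|>t\norm g)\le Ce^{-ct}.
\]
For every random variable $\xi$ with values in $[0,1]$,
\[
c\norm g\,(\E\xi)^2\le\E[\xi|g|]\le C\norm g\,\omega(\E\xi).
\]
\end{lemma}

\begin{proof}
Assume $\norm g=1$. The first two bounds are clear if $g$ is constant. Otherwise, let $a$ and $\sigma$ be the mean and standard deviation of $g$, so that $a^2+\sigma^2=1$. By \eqref{eq:density}, the density of $g$ at $x$ is at most $C\sigma^{-1}e^{-c|x-a|/\sigma}$. This gives the tail bound. For $|x|\le1/4$, either $\sigma\ge1/2$ or $|x-a|\ge1/4$, so the density is at most $C$ there. This gives the first bound.

Consequently, for every $t>0$,
\[
t(\E\xi-Ct)\le\E[\xi|g|]\le t\,\E\xi+Ce^{-ct}.
\]
Take $t=\E\xi/(2C)$ on the left and $t=c^{-1}\log(e/\E\xi)$ on the right.
\end{proof}

\begin{lemma}\label{lem:symmetry}
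Let $\nu$ be a finite measure on $\R$ with a log-concave density $\varrho$. Suppose that
\[
\nu_0=\min\{\nu((-\infty,0)),\,\nu((0,\infty))\}>0,
\]
and put $b=\varrho(0)/\nu_0$. Then for every $t>0$,
\[
\big|\nu((0,t))-\nu((-t,0))\big|\le\nu_0\,(e^{bt}-1)^2 .
\]
If moreover $b\le1/4$, then
\[
\Big|\int\sign(u)\,w(|u|)\,\nu(du)\Big|\le C\,\frac{\varrho(0)^2}{\nu_0}.
\]
\end{lemma}

\begin{proof}
Put $\Phi(t)=\nu((-\infty,t))$ and $\Psi(t)=\nu((t,\infty))$. Let $x=\nu((0,t))$ and $y=\nu((-t,0))$. Since $\Phi$ is log-concave,
\[
(\Phi(0)+x)(\Phi(0)-y)=\Phi(t)\Phi(-t)\le\Phi(0)^2 ,
\]
that is, $x-y\le xy/\Phi(0)$. The same argument for $\Psi$ gives $y-x\le xy/\Psi(0)$. Hence
\[
|x-y|\le xy/\nu_0 .
\]
The point $0$ is interior to the support of $\nu$, so $\Phi'(0)=\varrho(0)$. The concave function $\log\Phi$ lies below its tangent at $0$. Therefore
\[
x\le\Phi(0)\big(e^{t\varrho(0)/\Phi(0)}-1\big)\le\nu_0(e^{bt}-1),
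\]
because $s\mapsto s(e^{t\varrho(0)/s}-1)$ is nonincreasing. The same bound holds for $y$, using $\Psi$. This proves the first claim.

By Fubini's theorem, the integral in the second claim equals
\[
\int_{(0,\infty)}\big(\nu((0,t))-\nu((-t,0))\big)\,\mu(dt).
\]
If $b\le1/4$, its absolute value is at most $\nu_0b^2\int_{(0,\infty)}t^2e^{t/2}\mu(dt)$. The last integral is at most $C$, because $\mu((t,\infty))\le\kappa e^{-t}$.
\end{proof}

\end{document}
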